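\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{case}[theorem]{Case}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\G}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\renewcommand{\S}{\Sigma}

\begin{document}

\title{The least volume of a hyperbolic 3-manifold\\ with a totally umbilic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

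\begin{abstract}
Adams, Meeks and Ramos showed that any connected surface $S$ of finite negative Euler characteristic can be made totally umbilic, with any mean curvature $H\in[0,1)$, in some finite volume hyperbolic 3-manifold. We prove that the least volume of such a manifold is
$$\Big(\frac{v_3}{\sqrt3}+O\big((1-H)^c\big)\Big)\frac{2\pi|\chi(S)|}{1-H^2},$$
uniformly in $S$ and $H$, where $v_3$ is the volume of the regular ideal tetrahedron and $c>0$. If $S$ is closed and orientable and is embedded in any way in a closed orientable 3-manifold $M$, the same asymptotic volume is attained by complements of links in $M$.
\end{abstract}

\section{Introduction.}

This paper is about the volume that a hyperbolic 3-manifold needs in order to contain a prescribed totally umbilic surface. Except where we say otherwise, manifolds are complete and connected, and surfaces are embedded. The letters $C$ and $c$ stand for positive constants that may change from line to line. They are universal, as are the constants in $O(\cdot)$, unless a dependence is indicated.

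Fix $H\in[0,1)$. By the Admissible Topology Theorem of Adams, Meeks and Ramos~\cite[Theorem~1.2]{amr}, the surfaces that can be made totally umbilic with mean curvature $H$ in a finite volume hyperbolic 3-manifold are exactly those of finite negative Euler characteristic. Such a surface $S$ then has area
$$A(S,H)=\frac{2\pi|\chi(S)|}{1-H^2}.$$
We prove a version of this theorem with asymptotically optimal ambient volume. Let $v_3$ be the volume of the regular ideal tetrahedron and put
$$\kappa=v_3/\sqrt3=0.5859\ldots$$

\begin{theorem}\label{lower}
Suppose that a finite volume hyperbolic 3-manifold $N$ contains a totally umbilic surface $\S$ of area $A(\S)$ whose mean curvature $H$ lies in $[0,1)$. Then:
\begin{enumerate}
\item $\Vol(N)\geq c\,A(\S)$.
\item $\Vol(N)\geq(\kappa-C\sqrt{1-H})\,A(\S)$.
\end{enumerate}
\end{theorem}

The constant $\kappa$ is best possible for each individual topological type. This is the content of our main result, which combines Theorem~\ref{lower} with the examples of Theorem~\ref{examples}.

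\begin{theorem}[Least Volume Theorem]\label{least}
Let $S$ have finite negative Euler characteristic and let $H\in[0,1)$. Let $\cV(S,H)$ be the infimum of the volumes of the hyperbolic 3-manifolds in which $S$ embeds as a totally umbilic surface of mean curvature $H$. Then
$$c\leq\frac{\cV(S,H)}{A(S,H)}\leq C\qquad\text{and}\qquad
\left|\frac{\cV(S,H)}{A(S,H)}-\kappa\right|\leq C(1-H)^c.$$
\end{theorem}

For closed orientable surfaces we can also prescribe the ambient manifold and the isotopy class, up to the removal of a link, without changing the leading term. In particular, link complements in $\mathbb S^3$ are asymptotically optimal.

\begin{theorem}[Link Complement Theorem]\label{links}
Let $S$ be a closed orientable surface of genus at least two in a closed orientable 3-manifold $M$. For every $H\in[0,1)$ there is a link $L\subset M\setminus S$ and a hyperbolic metric on $M\setminus L$ for which $S$ is totally umbilic with mean curvature $H$ and
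$$\Vol(M\setminus L)\leq\big(\kappa+C_{M,S}(1-H)^c\big)A(S,H).$$
Here $C_{M,S}$ depends only on the pair $(M,S)$.
\end{theorem}

The examples in~\cite{amr} are finite covers supplied by subgroup separability, and they come with no volume estimate. Effective forms of separability, such as that of Hagen and Patel~\cite{hp}, involve constants that depend on the base. On the side of lower bounds, $1/(2\kappa)=0.853\ldots$ is B\"or\"oczky's optimal horoball density~\cite{bor}, and Miyamoto~\cite{miy} proved the corresponding bound for embedded collars of a geodesic boundary. These bounds do not give Theorem~\ref{lower} directly, because the region between $\S$ and its parallel totally geodesic surface may overlap itself. In Section~\ref{seclower} we combine a truncated form of the argument of Rogers~\cite{rog} and B\"or\"oczky with an estimate of this overlap.

To build the examples, we attach large convex unions of regular ideal tetrahedra to a collar of a triangle orbifold, and we close the remaining ends with a circle packing. Closing ends in this way is the method of Brooks~\cite{brooks}, which Fujii and Soma~\cite{fs} applied to geodesic boundaries. We need it with a polynomial bound on the number of circles; this is Theorem~\ref{effective}. Its proof uses a contraction under repeated subdivision, of the kind studied by Luo and Zhang~\cite{lz}. Theorem~\ref{links} uses in addition the fibration of the figure-eight knot complement and a construction of Myers~\cite{myers}.

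We do not determine the best exponent $c$. Also, when $S$ is closed and non-orientable our manifolds have cusps, whereas those of~\cite[Theorem~5.1]{amr} are closed.

\section{The proof of Theorem~\ref{lower}.}\label{seclower}

We begin with some terminology, which is also used in the later sections.

\begin{definition}
Let $X$ be a totally geodesic surface with a chosen side in a hyperbolic 3-manifold. The normal geodesic segments of length $T$ on that side sweep out the {\em collar of width $T$}, and their endpoints form the {\em $T$-parallel surface}. This immersed surface is totally umbilic, with mean curvature $\tanh T$ and area $\cosh^2T\,A(X)$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{lower}]
Write $H=\tanh T$. By~\cite[Theorem~1.1]{amr} and its proof, $\S$ is $T$-parallel to a properly embedded, totally geodesic surface $\S_0$ of finite area, or to the two-sided cover of $\S_0$. Cut $N$ along $\S_0$. Let $X$ be the resulting boundary surface on the side of $\S$, and let $N'$ be the piece containing it. Then $A(\S)\leq\cosh^2T\,A(X)$. There is at most one other component $X^-$ of $\partial N'$, and it is isometric to $X$.

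Miyamoto~\cite[Theorem~4.2]{miy} proved that a finite volume hyperbolic 3-manifold with totally geodesic boundary has volume at least a universal positive multiple of its boundary area. This gives item~1 when $T$ is bounded, so it is enough to prove item~2 for $T\geq1$.

The universal cover $\wt N'$ is a convex subset of $\HH$. Let $\Pi_0,\Pi_1,\ldots$ be its boundary planes over $X$, with inward unit normals $e_i$ in the hyperboloid model. Their $T$-parallel surfaces are distinct lifts of $\S$, hence disjoint. So any two of the $\Pi_i$ are more than $2T$ apart, that is, $\langle e_i,e_j\rangle<-\cosh2T$.

Suppose that a point $x\in\HH$ has signed distance in $[0,t]$ from $k\geq2$ of these planes, and let $e$ be the sum of their normals. Then
$$-k^2\sinh^2t\leq-\langle e,x\rangle^2\leq\langle e,e\rangle<k-k(k-1)\cosh2T,$$
which rearranges to
\begin{equation}\label{simplex}
\frac{\cosh^2T}{\cosh^2t}<\frac{k}{2(k-1)}.
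\end{equation}
For $k=2,3,4$ the right side is $1,\frac34,\frac23$. Define $T'$ by $\cosh^2T'=\frac32\cosh^2T$.

For $y\in\Pi_0$, follow the inward normal ray until it is equidistant from $\Pi_0$ and another $\Pi_i$, or until time $T'$ if this comes first. Call the stopping time $t(y)$ and put $\phi(y)=\cosh^2T/\cosh^2t(y)$. Both functions descend to $X$.

\begin{claim}\label{mean}
The mean of $1/(2\phi)$ over $X$ is at least $\kappa-Ce^{-2T}$.
\end{claim}

\begin{proof}
Let $d_i$ be the distance from $\Pi_0$ to $\Pi_i$, and let $r_i(y)$ be the distance from $y$ to the foot of their common perpendicular. The ray from $y$ meets the bisector of the two planes when $\tanh t=\psi_i(y)$, where $\psi_i=\tanh(d_i/2)\cosh r_i$ is the restriction of a linear function. Thus $\phi=\max(\frac23,\max_i\phi_i)$, where
$$\phi_i=\cosh^2T\,(1-\psi_i^2)=\cosh^2T\left(\cosh^{-2}(d_i/2)-\tanh^2(d_i/2)\sinh^2r_i\right).$$
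The cell $U_i=\{\phi=\phi_i\}$ is the intersection of the disk $\{\phi_i\geq\frac23\}$, whose radius is $O(e^{-T})$, with finitely many half-planes. By~\eqref{simplex}, $\phi<1$ on $U_i$, $\phi<\frac34$ on its straight sides, and two straight sides never meet. So these sides are chords of the disk. The cells have disjoint interiors and $\pi_1(X)$ permutes them freely. Outside them $1/(2\phi)=\frac34>\kappa$. It therefore suffices to estimate the mean over one cell.

Use Klein coordinates $z$ centered at the center of the disk. Up to a factor $1+O(e^{-2T})$, the area form is Euclidean and $\phi$ equals a function $f=a-b|z|^2$ with $b>0$. If a segment is affinely parametrized by $\lambda\in[0,1]$ and $f$ is largest at $\lambda=0$, then
\begin{equation}\label{quadratic}
f(\lambda)\leq(1-\lambda^2)f(0)+\lambda^2f(1).
\end{equation}
Split each chord at its midpoint, and parametrize each half by $\mu\in[0,1]$, starting from the midpoint. Cone $\partial U_i$ from the maximum point of $f$ in $U_i$, with radial parameter $\lambda$. On the cone over a half chord, two applications of~\eqref{quadratic} give
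$$\phi\leq1-\lambda^2\left(\tfrac14+\tfrac{\mu^2}{12}\right)+O(e^{-2T}).$$
On the cone over a circular arc the same holds with $\mu=1$. So, up to $O(e^{-2T})$, the mean of $1/(2\phi)$ on each cone is at least
$$\int_0^1\!\!\int_0^1\frac{\lambda\,d\lambda\,d\mu}{1-\lambda^2(\frac14+\frac{\mu^2}{12})}.$$
This integral is the mean of $1/(2(1-r^2))$ over a unit equilateral triangle, where $r$ is the distance to the nearest vertex. The integral of that function over the triangle is the volume lying over the triangle and above the three unit hemispheres centered at its vertices. This region is a quarter of a regular ideal tetrahedron, so the mean is $(v_3/4)/(\sqrt3/4)=\kappa$.
\end{proof}

Let $Z\subset X$ be the set of points whose normal ray meets $X^-$ before its stopping time.

\begin{claim}\label{shadow}
$A(Z)\leq Ce^{-T}A(X)$.
\end{claim}

\begin{proof}
Choose one pair $(\Pi_i,\Pi^-)$ from each $\pi_1(N')$-orbit, where $\Pi^-$ is a boundary plane over $X^-$. On $\Pi^-$ put $u=\sinh d(\cdot,\Pi_i)$, and let $U$ be the quotient of $\{u<\sinh T'\}$ by the stabilizer of the pair. By~\eqref{simplex}, the sets $U$ cover each point of $X^-$ at most three times. Their total area is thus at most $3A(X)$.

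If the two planes are at distance $d>0$, then $u=\sinh d\cosh r$ in polar coordinates on $\Pi^-$. If they are asymptotic, then $u$ is inversely proportional to the height in an upper half-plane model of $\Pi^-$. In both cases $u$ is uniformly distributed on $[\sinh d,\sinh T']$ with respect to area on $U$. Orthogonal projection to $\Pi_i$ has Jacobian at most $1/(1+u^2)$. This function decreases, so its mean on that interval is at most its mean on $[0,\sinh T']$, which is less than $\pi/(2\sinh T')$. The projections of the sets $U$ cover $Z$, and the claim follows.
\end{proof}

For $y\in X\setminus Z$, the normal segment of length $t(y)$ stays in $N'$. These segments have disjoint interiors, since $\Pi_0$ is the unique nearest plane $\Pi_i$ along their lifts. Also $\int_0^t\cosh^2s\,ds\geq\frac12\cosh^2t$ for $t\geq1$. As $1/(2\phi)\leq\frac34$, the two claims give
$$\Vol(N)\geq\cosh^2T\int_{X\setminus Z}\frac1{2\phi}\geq(\kappa-Ce^{-T})\cosh^2T\,A(X).$$
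Finally, $e^{-T}\leq\sqrt{1-H}$.
\end{proof}

\section{Results on circle packings.}

This section contains the quantitative form of Brooks's theorem~\cite{brooks} that is needed for Theorem~\ref{block}. Disks are round, and groups of M\"obius transformations may reverse orientation. We use repeatedly that the annulus between two disjoint closed disks has modulus $\delta/2\pi$, where $\delta$ is the distance between the planes that they bound in $\HH$.

\begin{definition}
An {\em interstice} is a Jordan domain $I$ bounded by arcs of $k\geq3$ cyclically tangent disks, whose interiors are disjoint from each other and from $I$. It is a {\em triangle} if $k=3$ and a {\em quadrilateral} if $k=4$. The {\em width} $w(Q)$ of a quadrilateral $Q$ is the smaller of the two extremal distances between opposite sides.
\end{definition}

Let $Q$ be a quadrilateral with disks $D_1,\ldots,D_4$. Normalize so that $D_1=\{\operatorname{Im}z\leq0\}$, $D_2=\{\operatorname{Im}z\geq1\}$, $Q$ contains the right end of the strip between them, and $D_3$ touches $D_2$ at $i$. Let $D_4$ touch $D_1$ at $x$, and let $p^2$ and $q^2$ be the diameters of $D_3$ and $D_4$. Then
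$$0<p,q\leq1,\qquad p^2+q^2=1+x^2.$$
The disk $D(s)$ with diameter $1$ and center $s+i/2$ touches $D_3$ from the right when $s=p$, and it touches $D_4$ from the right when $s=x+q$. Put
$$g(Q)=p-q-x.$$
If $g(Q)=0$, then $D(p)$ cuts $Q$ into four triangles.

\begin{lemma}\label{move}
There is a universal $w_1>0$ with the following properties.
\begin{enumerate}
\item Any quadrilateral $Q$ can be cut by one or two disks into triangles and at most two quadrilaterals of width at least $\min(w(Q),w_1)$. Each new disk touches at most three earlier ones. A prescribed corner of $Q$ becomes the corner of a triangle, and this triangle fills a fraction at least $c\,w(Q)$ of the area of the rectangle conformally equivalent to $Q$.
\item If the extremal distance between sides $2$ and $4$ is at most $w_1$, then $g(Q)<0$. If this holds for sides $1$ and $3$, then $g(Q)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
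Put the prescribed corner at $\infty$. We have $2pq=1-2g(p-q)+g^2$, so the quadrilaterals with $|g|\leq\frac14$ form a compact family. When $g=0$, the disk inscribed in the triangle between $D(p)$, $D_3$ and $D_4$ misses $D_1$ and $D_2$. By compactness there are universal numbers $0<\ve<\eta<\frac14$ such that, for $|g|\leq\ve$, this disk persists as a disk $D'$ tangent to $D=D(p+\eta)$, $D_3$ and $D_4$, and missing $D_1$ and $D_2$. In this case insert $D$ and $D'$. They leave two triangles and the quadrilaterals with disks $(D_2,D_3,D',D)$ and $(D_4,D_1,D,D')$. These vary in a compact family, so their widths are bounded below.

If $g>\ve$, insert $D=D(p)$. It leaves two triangles and the quadrilateral $(D_1,D,D_3,D_4)$. The extremal distance between sides 1 and 3 has not decreased. The planes bounded by $D$ and $D_4$ are at a distance $\delta$ with $\cosh(\delta/2)=(p-x)/q>1+\ve$, and the other extremal distance is at least $\delta/2\pi$. The case $g<-\ve$ is symmetric.

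In all cases the triangle at $\infty$ contains the part of the strip where $\operatorname{Re}z>3$. Put $\zeta=e^{-\pi z/2}$ and reflect $Q$ in sides 1 and 2. We get a domain that contains $\{|\zeta|<e^{-3\pi/2}\}$ and has a boundary point on the unit circle. The conformal map from $Q$ to a rectangle of area $1$ extends to a map $\Phi$ from this domain onto a rectangle centered at $\Phi(0)$, with half sides at least $\sqrt{w(Q)}$. Koebe's one-quarter theorem for $\Phi^{-1}$ gives $|\Phi'(0)|\geq\sqrt{w(Q)}/4$. So the image of the triangle has area at least $c\,w(Q)$. This proves item~1.

For item~2, take a sequence of quadrilaterals along which the extremal distance between sides 2 and 4 tends to $0$. Testing with the Euclidean metric on $[-3,3]\times[0,1]$ shows that side 4 comes arbitrarily close to $D_2$. Hence $q\to1$, and along a subsequence $p\to p_0$ and $x\to\pm p_0$. If $x\to-p_0<0$, then side 4 climbs the right half of $\partial D_4$ and ends at a height tending to $1/(1+p_0^2)<1$, a contradiction. So $x\to p_0$ and $g\to-1$. The other assertion is symmetric.
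\end{proof}

\begin{lemma}\label{compact}
Consider a compact family of interstices in which nonconsecutive disks are disjoint. Each member can be cut by a bounded number of disks into triangles and quadrilaterals whose widths are bounded below. The bounds depend only on the family.
\end{lemma}

\begin{proof}
It suffices to treat a neighborhood of one interstice $I$. We first cut $I$ into triangles and quadrilaterals as in~\cite{bmr}. The maximal disks in an interstice with $k$ sides form a tree whose ends are the $k$ corners. Choose a branch point at which every branch contains at most $k/2$ ends. Its disk leaves interstices with at most $k/2+2$ sides, which is less than $k$ if $k\geq5$. Repeat, and call the disks so obtained primary.

Next, inscribe a disk in each triangle, and apply Lemma~\ref{move} at each corner of each quadrilateral in turn. Every corner of the first subdivision now belongs to a triangle that has no other such corner. Each of the added, secondary, disks touches at most three earlier disks.

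Tangency to at most three circles at distinct points imposes independent conditions on a circle, since a trigonometric polynomial of degree one takes arbitrary values at three points. So we may shrink the primary disks slightly and let the secondary disks follow. The tangencies of the first subdivision that involve a primary disk open up, each merging two triangles into a quadrilateral, and nothing else changes. Now every inserted disk touches at most three earlier ones. The configuration therefore persists, with continuously varying widths, when $I$ is perturbed.
\end{proof}

\begin{theorem}[Effective Packing Theorem]\label{effective}
Let $\G$ be a geometrically finite group with domain of discontinuity $\Omega$. Take a $\G$-invariant family of disks in $\Omega$, with finitely many orbits, disjoint interiors and trivial stabilizers. Suppose that these disks and the mirror circles of $\G$ cut $\Omega/\G$ into $m$ regions, each of which is a circular triangle (possibly with nonzero angles) or a quadrilateral interstice of width at least $w_0$.

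Then for every $s\geq1$ there is a $(1+Cs^{-c})$-quasiconformal map $f$ that conjugates $\G$ to a M\"obius group and takes the disks to disks, such that the images of the quadrilaterals can each be cut into triangles by at most $Cs$ disks. The constants depend only on $w_0$.
\end{theorem}

\begin{proof}
We may assume $w_0\leq w_1<1$. Call the given configuration level $0$, and pass from level $k$ to level $k+1$ by applying Lemma~\ref{move} equivariantly to all quadrilaterals. All widths stay at least $w_0$. Stop at level $n=\lceil\log_2s\rceil$. Let $\G_k$ be generated by $\G$ and the reflections in the disks present at level $k$. Its orbifold is obtained from $\HH/\G$ by deleting the half-spaces over the disks and making the new faces mirrors. So $\G_k$ is geometrically finite, and its conformal boundary is the union of the regions of level $k$.

Let $Q_1,\ldots,Q_l$ be the quadrilaterals of level $n$. For $u\in[w_1,1/w_1]^l$, put on $Q_j$ the Beltrami coefficient of the affine stretch of its rectangle that makes the extremal distance between sides 2 and 4 equal to $u_j$. Extend it $\G_n$-invariantly, and by zero elsewhere. The normalized solution $f_u$ of the Beltrami equation depends continuously on $u$. It conjugates reflections to reflections, so it takes all our disks to disks. By Lemma~\ref{move}, $g(f_u(Q_j))$ has opposite signs on the faces $u_j=w_1$ and $u_j=1/w_1$ of the cube. The Poincar\'e--Miranda theorem gives a point $u$ at which all these functions vanish. Fix this $u$. One more disk cuts each $f_u(Q_j)$ into triangles.

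Let $K_k\geq1$ be the largest factor by which $f_u$ multiplies or divides the modulus of a quadrilateral of level $k$. Then $K_n\leq C$. Map each region $I$ of level $k$ onto $f_u(I)$, side to side, conformally if $I$ is a triangle and by the affine map of rectangles otherwise. Extending equivariantly, we get a $K_k$-quasiconformal map between the domains of discontinuity of $\G_k$ and $f_u\G_kf_u^{-1}$.

Marden's isomorphism theorem~\cite[Theorem~8.1]{marden} says that a quasiconformal map between domains of discontinuity which induces an isomorphism from a geometrically finite group extends quasiconformally to the sphere. We apply it to a torsion-free, orientation preserving subgroup of finite index. The limit set has measure zero~\cite{ahlfors}, so the extension $f_k$ is $K_k$-quasiconformal. It induces the same isomorphism of $\G_k$ as $f_u$, so it sends every disk and every region of level at most $k$ to its image under $f_u$.

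Let $Q$ be a quadrilateral of level $k-1$. By Lemma~\ref{move}, $f_k$ is conformal on a fraction at least $\theta=cw_0$ of its rectangle. By the length-area inequality, the modulus of $Q$ is distorted by at most the mean dilatation over the rectangle. Hence
$$K_{k-1}-1\leq(1-\theta)(K_k-1).$$
So $K_0\leq1+C(1-\theta)^n$, and we take $f=f_0$.
\end{proof}

We also need the following extension theorem of Reimann and Thurston. Its construction commutes with all isometries of $\HH$, including those that reverse orientation.

\begin{theorem}[{\cite[Corollary~B.23]{mcm}}]\label{extension}
A $K$-quasiconformal conjugacy between two discrete M\"obius groups extends to an equivariant $K^{3/2}$-bilipschitz diffeomorphism of $\HH$.
\end{theorem}

\section{Construction of hyperbolic blocks with wide collars.}\label{secblock}

Let $\Delta$ be one of two triangles in the upper half-plane: a fixed triangle with angles $(\frac\pi2,\frac\pi4,\frac\pi6)$, or the triangle $\{0\leq\operatorname{Re}z\leq\frac12,\ |z|\geq1\}$, which has angles $(\frac\pi2,\frac\pi3,0)$.

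\begin{theorem}\label{block}
For every sufficiently large integer $R$ there are a number $T_R$ and an orientable hyperbolic 3-manifold $B_R$ with totally geodesic faces such that:
\begin{enumerate}
\item The faces of $B_R$ are a copy of $\Delta$, three {\em walls} perpendicular to $\Delta$ along its sides, some {\em white} ideal polygons and some {\em black} triangles. Each black triangle meets three white faces or walls at right angles. For each vertex of $\Delta$, with angle $\theta$, there is a black {\em corner triangle} with angles $(\theta,0,0)$ that meets the two adjacent walls. The other black triangles are ideal and meet at most one wall. The only further edges are those where two walls meet, and the links of the ideal vertices are rectangles.
\item $B_R$ is obtained from a complete orbifold, mirrored along $\Delta$ and the walls, by deleting a half-space for each white or black face. The collar of $\Delta$ of width $T_R$ is embedded in this orbifold. The deleted half-spaces are more than $T_R+2$ away from $\Delta$, except for that of the corner triangle at an ideal vertex of $\Delta$.
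\item We have $\cosh T_R=R^{35}(1+O(R^{-c}))$, the number of faces is $O(R^{-1/2}\cosh^2T_R)$, and
$$\Vol(B_R)\leq(\kappa+CR^{-c})\cosh^2T_R\,A(\Delta).$$
\end{enumerate}
\end{theorem}

Almost all of the volume outside the collar will lie in copies of the manifold in the next lemma. In a union of regular ideal tetrahedra, we scale the link of each ideal vertex so that it is tiled by unit equilateral triangles. Let $\nabla$ be the equilateral triangle of side $R$, tiled by $R^2$ of these. An ideal vertex whose link is $\nabla$ is called a {\em foot}.

\begin{lemma}\label{gadget}
For large $R$ there is an oriented, possibly disconnected, hyperbolic 3-manifold $P$ with locally convex boundary, made of $n\leq CR^{34}$ regular ideal tetrahedra, such that:
\begin{enumerate}
\item $\partial P$ has $O(n/R)$ faces, and no edge of $P$ has both ends at the same ideal vertex.
\item Every vertex link is a compact convex polygon. There are $4nR^{-2}(1+O(1/R))$ feet, and each component of $P$ has one.
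\item $\partial P$ is the union of two surfaces $F_-$ and $F_+$, made of faces and with common boundary, and $P$ is a product region between them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=\langle r_1,\ldots,r_4\mid r_i^2,(r_ir_j)^3\rangle$ be the reflection group of a regular ideal tetrahedron $\cT$. Let $v_i$ be the vertex opposite the $i$th face and $W_i$ its stabilizer. We say that the points of $Wv_i$ have type $i$. We shall cut a finite cover of $\HH/W$ along three families of mirrors.

Let $E$ be the group generated by the reflections $s_1,s_2,s_3$ in the sides of a unit triangle $\tau_0$ of $\nabla$. Define homomorphisms $\alpha,\beta\colon W\to E$ by
$$\alpha\colon(r_1,r_2,r_3,r_4)\mapsto(s_1,s_2,s_3,s_3),\qquad
\beta\colon(r_1,r_2,r_3,r_4)\mapsto(s_3,s_3,s_1,s_2).$$
Then $\alpha$ maps $W_3$ and $W_4$ isomorphically onto $E$ and has finite image on $W_1$ and $W_2$. For $\beta$ the roles are exchanged. The {\em grid} is the union of the lines of the tiling of the plane by reflected copies of $\nabla$. The mirror of a reflection $r\in W$ is an {\em $\alpha$-cut} if the axis of $\alpha(r)$ lies in the grid, and {\em $\beta$-cuts} are defined in the same way. The map $w\cT\mapsto\alpha(w)\tau_0$ identifies the link of a vertex of type 3 or 4 with the plane, so the $\alpha$-cuts divide this link into copies of $\nabla$. The $\beta$-cuts do the same for types 1 and 2.

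For the third family we coorient the mirrors, in the spirit of~\cite{jnw}. The tessellation $W\cT$ is the lift of the layered triangulation of the figure-eight knot complement, viewed as a punctured torus bundle; see~\cite{gue}. The layering coorients all faces. Each tetrahedron has two incoming and two outgoing faces, and the six tetrahedra at an edge form two directed paths from a source to a sink. The elliptic involution of the fiber exchanges the two paths, so the source and the sink are opposite. It follows that the coorientation is constant along every mirror.

Color each mirror by the image of its reflection under the map $W\to S_5$, $r_i\mapsto(i\ 5)$. There are ten colors. Mirrors that meet do so along an edge, and then they have different colors. Let $\omega_j$ be the function on tetrahedra that counts, with signs, the mirrors of color $j$ crossed on the way from $\cT$. It is constant on the tetrahedra just behind a mirror of color $j$; call this value the level of the mirror.

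Let $W'$ consist of the elements of $\ker(W\to S_5)$ that lie in the figure-eight knot group, shift every $\omega_j$ by a multiple of $R^3$, and are sent by $\alpha$ and $\beta$ to $R$th powers of translations in $E$. Then $\HH/W'$ is an oriented manifold with $n\leq CR^{34}$ tetrahedra, and $W'$ preserves the $\alpha$-cuts and the $\beta$-cuts. For each color, choose a residue modulo $R^3$ such that the mirrors of that color and level contain at most $2n/R^3$ faces of $\HH/W'$. These mirrors are the {\em $\omega$-cuts}. Let $P$ be $\HH/W'$ cut along all three families. Its components are covered by intersections of half-spaces, and its vertex links are compact convex polygons. The ends of an edge have different types.

Call $w\cT$ exceptional if $\alpha(w)\tau_0$ or $\beta(w)\tau_0$ touches the grid. Counting in the copies of $\nabla$ at the vertices of types 4 and 1, we find $O(n/R)$ exceptional tetrahedra in $P$. Every face in an $\alpha$-cut or a $\beta$-cut belongs to one of them, which gives item~1.

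There are $4n/R^2$ copies of $\nabla$ in the links, and each is the link of a foot unless another cut crosses it. The $\omega$-cuts cross $O(n/R^3)$ of them. Suppose a $\beta$-cut passes through $wv_i$, with $i=3$ or $4$. Then the fixed point of the finite group $\beta(wW_iw^{-1})$ is on the grid. This point is a vertex of $\beta(w')\tau_0$ for all $w'\in wW_i$, so all tetrahedra at $wv_i$ are exceptional. The same holds with $\alpha$ and $\beta$ exchanged. So only $O(n/R^3)$ more copies are lost. After we discard the components without feet, item~2 holds.

Each $\omega_j$ is bounded on the universal cover of a component of $P$, so it descends to that component. Order the tetrahedra by $\sum_j\omega_j$, which increases across every interior face in the positive direction. Let $F_-$ and $F_+$ be the unions of the incoming and of the outgoing boundary faces. Let $F_k$ consist of the faces that have one of the first $k$ tetrahedra, or the outside of $P$, behind them, and a later tetrahedron, or the outside, in front. At a boundary edge, $P$ contains at most three consecutive tetrahedra of the six, hence not both the source and the sink. It follows that $F_k$ has one face at each edge of $F_-\cap F_+$, and zero or two at any other edge. So the $F_k$ are surfaces leading from $F_-$ to $F_+$, each obtained from the previous one by a diagonal exchange across one tetrahedron. This proves item~3.
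\end{proof}

\begin{proof}[Proof of Theorem~\ref{block}]
Put $\rho=R^{35}$, $m=\rho^2/R$ and $\cA=\rho^2A(\Delta)$.

\medskip\noindent{\em Coordinates at the vertices of $P$.}
Let $\wt P\subset\HH$ be the universal cover of a component of $P$, with deck group $G$. At an ideal vertex $v$ of $\wt P$, use upper half-space coordinates $(z,h)$ in which $v=\infty$ and the tetrahedra at $v$ lie over unit triangles. By convexity, $\wt P$ lies over the link $L_v\subset\mathbb C$. Put $d_v(z)=\operatorname{dist}(z,L_v)$. The horoballs $\{h>1\}$ at distinct vertices $v,v'$ are disjoint, so the coordinates are related by
\begin{equation}\label{transition}
z'=a'+\frac{u}{z-a},\qquad a\in L_v,\quad a'\in L_{v'},\quad|u|\leq1,
\end{equation}
with $|u|=1$ if $v$ and $v'$ are adjacent.

Let $\Omega_v=\{d_v>\frac12\}$, including the point $v$. The nearest point retraction to $\wt P$ sends a finite $z\in\Omega_v$ to a point at height $d_v(z)$ in an open boundary face or edge ending at $v$. Conversely, every point of a face has height at least $\sqrt3/2$ in the coordinates of one of its vertices. Hence $\Omega_v$ meets $\Omega_{v'}$ only if $v$ and $v'$ are adjacent, each $\Omega_v$ embeds in the conformal boundary of $\HH/G$, and the compact sets $\{d_v\geq\sqrt3/2\}$ cover this boundary. The group $G$ is convex cocompact.

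At a foot $v$, define the {\em box} to be $\{d_v\leq2,\ h\leq1+1/R\}$. The closure of its exterior lies outside every unit hemisphere centered in $L_v$. By~\eqref{transition}, these closed exteriors are pairwise disjoint, also at infinity.

\medskip\noindent{\em Attaching copies of $P$ to a collar.}
Write $z=x+iy$. Let $\wh\Delta\subset\HH$ be the region over $\Delta$ bounded by the plane $\{y=0\}$ and the three planes through the sides of $\Delta$. We view it as an orbifold with four mirrors, namely a copy of $\Delta$ and three walls. The distance $t$ to the first mirror satisfies $\sinh t=y/h$.

Cut the upper half-plane into strips $y_i\leq y\leq y_{i+1}$, each tiled by one row of equilateral triangles of side $(R+14)y_i/\rho$, and keep the triangles contained in $\Delta$. In each, center a copy of $\nabla$ scaled by $y_i/\rho$, together with its box. In the coordinates of this copy, the triangle contains the $4$-neighborhood of $\nabla$. So the boxes are disjoint and lie in $\wh\Delta$. Discard fewer than $4n/R^2$ of them, so that their number is a multiple of the number of feet of $P$.

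In the metric $\rho|dz|/y$, the margins around the copies of $\nabla$ have area $O(m)$. The part lost near $\partial\Delta$, including any cusp, has area $O(R\rho\log\rho)$, and the discarded part has area $O(n)$. On each triangle this metric agrees with the Euclidean metric of the box coordinates up to a factor $1+O(R/\rho)$. Hence the number of boxes times the area $\sqrt3R^2/4$ of $\nabla$ equals $\cA+O(m)$.

Take enough copies of $P$ to match feet with boxes. Remove the boxes from $\wh\Delta$, and call what is left the {\em outer part}. From each manifold $\HH/G$ remove the exteriors of the boxes at its feet, and call what is left an {\em inner part}. Glue these along the boundaries of the boxes by the orientation preserving similarities above. This is a Klein--Maskit combination along finitely many disjoint topological disks~\cite[Chapter~VII]{maskit}. The result is a complete, geometrically finite orbifold $\cM=\HH/\G$. Its conformal boundary $Y$ is glued from those of the parts, and $\cM\cup Y$ is compact apart from a cusp of $\Delta$. On the boxes $y/h\geq\rho/(1+1/R)$. So the collar of $\Delta$ of width $T^*$ is embedded in $\cM$, where
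$$\sinh T^*=\rho/(1+2/R).$$

\begin{claim}\label{isoper}
If $D\subset\cM$ is a piecewise smooth region of finite volume, whose frontier (not counting mirrors) has area $a$, then $\Vol(D)\leq\kappa\cA+Cm+2a$.
\end{claim}

\begin{proof}
Let $\cR$ consist of the points of the outer part with $\sinh t\leq5\rho$ and the points of the inner parts that lie in the copies of $P$. Up to errors $O(m)$, the set $\{\sinh t\leq5\rho\}$ of $\wh\Delta$ has volume $\frac{25}2\cA$. It meets each box in the part above height $\frac15+O(R/\rho)$, and these parts have total volume $12\cA$. By Lemma~\ref{gadget}, the copies of $P$ have volume $\kappa\cA$, of which $\frac12\cA$ was removed at the feet. So $\Vol(\cR)=\kappa\cA+O(m)$.

The frontier of $\cR$ has area $O(m)$. Indeed, it lies in the union of $O(m)$ ideal triangles, a set of area $O(R)$ on the boundary of each box, and the part of the surface $\sinh t=5\rho$ outside the boxes.

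If $r$ is the distance to a convex set, then $\xi=\tanh r\operatorname{grad}r$ has norm at most $1$, and outside the set $\operatorname{div}\xi\geq\cosh^{-2}r+2\tanh^2r\geq1$. Use this field on the inner parts, with $r$ the distance to $P$, and on the outer part, with $r=t$. Interpolate linearly in $d_v$ over $2\leq d_v\leq3$ around each box. Outside $\cR$, the gradient of the cutoff function has norm at most $h\leq\frac14$. So on $\cM\setminus\cR$ we have a locally Lipschitz field, tangent to the walls, with norm at most $1$ and divergence at least $\frac12$. Now apply the divergence theorem to $D\setminus\cR$. There is no contribution from infinity, since $D$ has finite volume and $\cM$ is complete.
\end{proof}

\begin{claim}\label{packing}
There is a family of disks satisfying the hypotheses of Theorem~\ref{effective} for $\G$, with $O(m)$ regions and a universal $w_0$. At each vertex of $\Delta$, one region is a triangle bounded by two walls and a disk. Every other region meets at most one wall.

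Moreover, let $I$ be a region other than the one at an ideal vertex. Then $I$, its adjacent disks, and their images under the finite group generated by its walls all lie in one disk whose half-space is more than $T^*+3$ away from every lift of the mirror $\Delta$.
\end{claim}

\begin{proof}
On the outer part of $Y$ use the metric $\rho|dz|/y$. On $\Omega_v$, or on $\Omega_v\cap\{d_v<4\}$ if $v$ is a foot, use
$$\frac{|dz|}{d_v(1+d_v/\ell_v)},$$
where $\ell_v$ is the perimeter of $L_v$. The latter metric has area $O(\ell_v)$, and $\sum\ell_v=O(m)$ by Lemma~\ref{gadget}. By~\eqref{transition}, the metrics are uniformly comparable on overlaps. Around each point there is a M\"obius coordinate, onto the unit disk, in which they are uniformly comparable to the Euclidean metric. For this one takes a rescaling of $z$ or, when $d_v>2\ell_v$, of $1/(z-a)$ with $a\in L_v$. Smoothing with a partition of unity gives a conformal metric on $Y$ with area $O(m)$ and with uniformly bounded derivatives in these coordinates.

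The half-space over a disk of small enough diameter misses the collar of width $T^*$. In the outer part this is because $y/h$ is a large multiple of $\rho$ on it. If the disk meets $\{d_v\geq\sqrt3/2\}$, then by~\eqref{transition} its half-space lies in the box at every foot other than $v$, and if $v$ is a foot it has small height in the coordinates at $v$. So there is a universal $\ve>0$ such that disks of diameter at most $100\ve$ have half-spaces more than $T^*+3$ away from the mirror $\Delta$.

At each vertex of $\Delta$, cut off a triangle by a disk of diameter $\ve$ tangent to both walls. The rest of $Y$ is compact and has uniformly bounded geometry. Using the graph dual to a triangulation on a fine net, divide it into $O(m)$ topological disks of diameter at most $\ve$. We arrange that each meets the boundary in at most one arc, involving at most one wall, and that edges meet the boundary perpendicularly. The lengths and curvatures of the edges, the angles between them and the distances between disjoint edges are all controlled by universal constants.

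Replace each interior vertex of the graph by a small disk and each edge by a chain of much smaller tangent disks, adjusting their common radius so that the chain fits. The radii can be taken bounded below by a universal constant. In our coordinates, the resulting interstices lie in one compact family as in Lemma~\ref{compact}, and that lemma completes the proof.
\end{proof}

\noindent{\em Closing the ends.}
Apply Theorem~\ref{effective} with $s=R^{1/2}$. We obtain a $K$-quasiconformal deformation $\cM'$ of $\cM$, with $K=1+O(R^{-c})$, whose conformal boundary is cut by disks into $O(mR^{1/2})$ triangles. A hyperbolic triangle is determined by its angles, so the mirror $\Delta$ is unchanged.

The reflections in the sides of one of the complementary triangles generate a Fuchsian group, and the images of the triangle tile a disk. These dual disks are disjoint, being the components of the domain of discontinuity of the group obtained by adjoining all the reflections to the deformed group. Delete from $\cM'$ the half-spaces over the packing disks (white) and over the dual disks (black). The remainder $B_R$ reaches infinity only at points of tangency and at an ideal vertex of $\Delta$, where its cross-sections are rectangles. It has finite volume and satisfies item~1.

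Put $T_R=T^*/K$. Moduli of annuli are distorted by at most $K$, so the lifts of the mirror $\Delta$ are now more than $2T_R$ apart. Each white or black disk, except the black one at an ideal vertex, lies in the image of a disk given by the last sentence of Claim~\ref{packing}. Its half-space is therefore more than $(T^*+3)/K\geq T_R+2$ away from $\Delta$. This is item~2.

Finally, $T^*-T_R=O(R^{-c}\log R)$, which gives the estimate of $\cosh T_R$. Pull $B_R$ back to $\cM$ by the map of Theorem~\ref{extension}. Its white and black faces have total area $O(mR^{1/2})$, so Claim~\ref{isoper} yields
$$\Vol(B_R)\leq K^{9/2}\big(\kappa\cA+CmR^{1/2}\big)\leq(\kappa+CR^{-c})\cA.$$
This proves item~3.
\end{proof}

\section{The proof of Theorem~\ref{least}.}

In view of Theorem~\ref{lower}, only the upper bound remains. It is contained in the following statement.

\begin{theorem}\label{examples}
Given a surface $S$ of finite negative Euler characteristic and $H\in[0,1)$, there is a hyperbolic 3-manifold $N$ containing a proper, two-sided, totally umbilic surface $\S$ that is diffeomorphic to $S$ and has mean curvature $H$, such that:
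\begin{enumerate}
\item $\Vol(N)\leq(\kappa+C(1-H)^c)A(S,H)$.
\item $N\setminus\S$ is connected, and different ends of $\S$ lie in different cusps of $N$.
\item If $S$ is orientable, so is $N$. If $S$ is closed and orientable, so is $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first give $S$ a hyperbolic metric $X$ that is tiled by copies of one of the triangles $\Delta$, with adjacent tiles being mirror images. If $S$ is not closed, take an ideal triangulation, glue ideal triangles without shear, and divide each into six triangles with angles $(\frac\pi2,\frac\pi3,0)$. If $S$ is closed, it is obtained from pairs of pants by identifying boundary curves, either in pairs or by antipodal maps. Make each pair of pants from two regular right-angled hexagons, match vertices in the identifications, and divide each hexagon into twelve triangles with angles $(\frac\pi2,\frac\pi4,\frac\pi6)$. Let $k=2\pi|\chi(S)|/A(\Delta)$ be the number of tiles. Number the sides of $\Delta$, and write $\tau^i$ for the neighbor of a tile $\tau$ across side $i$.

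Let $H=\tanh T$, and let $R$ be the least integer allowed in Theorem~\ref{block} with $T_R\geq T$. Item~3 of that theorem gives
\begin{equation}\label{choice}
\cosh^2T_R\leq(1+C(1-H)^c)\cosh^2T,\qquad R^{-1}\leq C(1-H)^c.
\end{equation}

Label the walls of $B_R$ by $1,2,3$ and all white faces by $1$. The sides of a black triangle other than a corner triangle then have labels $(i,1,1)$ for some $i$. Glue the triangles with the same labels in pairs, by isometries that preserve labels and reverse orientation. At most one triangle is left for each $i$, so there are at most eight possible sets of leftovers. Let $R'$ be the least allowed integer with the same set of leftovers as $R$, and treat $B_{R'}$ in the same way. Then $\Vol(B_{R'})\leq C$.

Glue $B_R$ to the mirror image of $B_{R'}$ along $\Delta$, the corner triangles and the leftovers. Call the result $O$, and view its labeled faces as mirrors. The right angles have been glued in pairs, so the only edges of $O$ are those where two walls meet. The rectangles at the ideal vertices close up into annuli with parallel geodesic boundaries. The holonomy of such an annulus preserves a strip, so it is an isometry, and $O$ is complete.

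Take one copy $O_\tau$ of $O$ for each tile of $X$, and glue $O_\tau$ to $O_{\tau^i}$ by the identity on all faces labeled $i$. Around an edge the copies close up as the tiles do around a vertex of $X$. So we get a hyperbolic manifold $N$ that covers the orbifold $O$ with degree $k$. By Theorem~\ref{block} and~\eqref{choice}, its volume $k(\Vol(B_R)+\Vol(B_{R'}))$ satisfies item~1.

The copies of $\Delta$ form a two-sided, totally geodesic surface $\S_0$ isometric to $X$. It does not separate, since the blocks are also joined along the corner triangles. If $S$ is orientable, orient each $O_\tau$ according to the orientation of $\tau$; this orients $N$. Let $\S$ be the $T$-parallel surface to $\S_0$ on the side of $B_R$. We check that it is embedded for every $T\in(0,T_R]$, which also shows that it is properly isotopic to $\S_0$.

\begin{case}
$S$ is not closed.
\end{case}

Use the coordinates in which $\Delta=\{0\leq x\leq\frac12,\ |z|\geq1\}$. The white disk next to the ideal vertex has radius $\frac14$ and center $\frac14+iy_1$, and the black corner triangle lies in the plane $y=y_1$. By item~2 of Theorem~\ref{block}, $4y_1>\cosh(T+2)$, so $h_1=y_1/\sinh T>1$. The parallel surface is $\{y=h\sinh T\}$, and its part with $y\leq y_1$ is embedded in $B_R$.

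The remaining part lies in $\{h>h_1\}$. The group of $O$ contains $z\mapsto z+1$, so by Shimizu's lemma this horoball projects to an embedded cusp neighborhood. In either block, a bounded white or black disk does not overlap its translates, so all faces not passing through $\infty$ lie in $\{h\leq1\}$. A cross-section of the cusp neighborhood is therefore an annulus made of one rectangle from each block. In $B_R$ this neighborhood has $y/h<\sinh T$, so it lies inside the collar and misses the first part of the parallel surface. The second part meets each cross-section in a single segment. Hence the parallel surface is embedded in $O$, and $\S$ is embedded in $N$. The annulus is bounded by the two walls at the ideal vertex, so the cusps of $N$ over it correspond bijectively to the ends of $X$.

\begin{case}
$S$ is closed.
\end{case}

Here the whole collar is embedded in $B_R$, so $\S$ is embedded. It remains to make $N$ closed when $S$ is orientable. In that case $N$ covers the double $O^+$ of $O$ along its mirrors, whose cusps are tori. On each torus let $\mu$ be the core of the annulus, and complete it to a basis $\mu,\nu$. All lifts of $\mu$ to $N$ are closed, hence so are all lifts of $\mu+jk!\,\nu$. So the covering extends, unbranched, over the Dehn filling of $O^+$ along these slopes.

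By the hyperbolic Dehn surgery theorem for orbifolds~\cite{dm}, the fillings are hyperbolic for large $j$ and converge to $O^+$, geometrically and in volume. The double of $\Delta$ is a sphere with three cone points. Its group is rigid, so it stays totally geodesic. Its collar of width $T$ is compact, so it stays embedded for large $j$. The corresponding filling of $N$ has all the required properties.
\end{proof}

\section{The proof of Theorem~\ref{links}.}

We shall build a manifold from copies of $B_R$ and embed it in $M$ so that its complement has a small triangulation. Removing a link will then make the complement hyperbolic with small volume.

\begin{definition}
A {\em marking} of a compact 3-manifold $V$ is a graph $\cF\subset\partial V$ whose complementary regions are open disks. The {\em size} $|V,\cF|$ is the least number of tetrahedra in a triangulation of $V$ whose 1-skeleton contains $\cF$.
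\end{definition}

If $\cF'\supset\cF$ is a marking with $e$ edges, then
\begin{equation}\label{refine}
|V,\cF'|\leq C\,(|V,\cF|+e).
\end{equation}
To see this, attach a collar $\partial V\times[0,1]$ and draw $\cF'$ on its outer side. The set $\cF\times[0,1]$ cuts the collar into balls, which we triangulate by coning and subdividing.

The next lemma is a variant of a device from the theory of book embeddings; compare~\cite{em}.

\begin{lemma}\label{tubes}
Let $V$ be connected and oriented, with a marking of size $n\geq2$. Suppose that some disjoint topological disks in $\partial V$, bounded by cycles of the marking, are paired by orientation reversing maps that match their boundary vertices. Then the corresponding 1-handles $D\times[0,1]$ embed disjointly in $V$ with a connected exterior of size $O(n\log n)$. Here the exterior is marked by the old graph outside the disks, together with the segments $\{p\}\times[0,1]$ for the vertices $p\in\partial D$.
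\end{lemma}

\begin{proof}
We subdivide barycentrically a bounded number of times as needed. A regular neighborhood of a maximal tree in the dual graph is a ball, which we join to each disk by a short arc. The boundary of a regular neighborhood of a maximal tree in its boundary sphere passes next to every vertex. So we may assume that the endpoints of the arcs lie along one simple edge path in this sphere. We now join them in pairs inside the ball, and we triangulate the ball anew.

Number the endpoints so that paired points have consecutive numbers, and sort them by their binary digits, starting with the last digit. This takes $O(\log n)$ rounds. In each round, the points with digit $0$ keep their relative order, and so do those with digit $1$. Realize a round in a cube, with the points on a segment across the bottom face and on a segment across the top face. Join the two segments by two rectangles with disjoint interiors, and draw the strands of each digit on one of them. The rectangles cut the cube into three balls, so coning gives a triangulation with $O(n)$ tetrahedra. Stack the cubes and join adjacent pairs at the top. A collar as in the proof of~\eqref{refine} matches the stack with the given triangulation of the sphere.

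We have joined the paired disks by disjoint edge paths in a triangulation with $O(n\log n)$ tetrahedra. Remove regular neighborhoods of these paths. Each pair of disks is thereby replaced by an annulus. Choose an edge path across each annulus between two matched vertices, and embed the handle so that this path is one of the segments $\{p\}\times[0,1]$. The remaining segments are added by~\eqref{refine}.
\end{proof}

\begin{lemma}\label{drill}
Let $V$ be compact and orientable, with a marking of size $n$ that contains the curves of a pants decomposition of $\partial V$. There is a link $J$ in the interior of $V$ such that the complement of $J$ and the pants curves is hyperbolic, with totally geodesic boundary and volume at most $Cn$.
\end{lemma}

\begin{proof}
Myers~\cite{myers} shows that a compact orientable 3-manifold without boundary spheres contains a knot $J$ whose exterior is irreducible, boundary irreducible, atoroidal and anannular. He takes a handle decomposition dual to the second barycentric subdivision of a triangulation, puts one fixed tangle in each 0-handle, and joins the tangles along the cores of the 1-handles. So the exterior of $J$ has a triangulation with $O(n)$ tetrahedra that contains the pants curves. Its double along the pairs of pants is hyperbolic by Thurston's theorem for Haken manifolds~\cite{thb}, and the pants are totally geodesic by Mostow rigidity. The volume of the double is at most $v_3$ times the number of tetrahedra in a triangulation~\cite[Chapter~6]{thn}.
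\end{proof}

\begin{proof}[Proof of Theorem~\ref{links}]
In this proof, multiplicative constants may depend on $(M,S)$. Let $\Delta$ be the compact triangle. Tile the closed non-orientable surface of Euler characteristic $\chi(S)/2$ as in the proof of Theorem~\ref{examples}, and identify $S$ with its orientable double cover $X$. The deck involution $\iota$ is free, reverses orientation and preserves the tiling. Choose $R$ as in~\eqref{choice}, and let $\rho$ and $m$ be as in Section~\ref{secblock}.

Glue one copy of $B_R$ for each tile of $X$, this time along the walls only. The black triangles that meet walls assemble into regular ideal polygons with $4$, $8$ or $12$ sides. Add to the packing the disk inscribed in each of the corresponding interstices. This attaches an ideal right-angled antiprism, of bounded volume, to each such polygon. In the resulting manifold $\wh B$ every black face is an ideal triangle surrounded by white faces, and $\iota$ acts freely.

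Glue each white face of $\wh B$ to its image under $\iota$. The result $U_R$ is an orientable hyperbolic manifold with totally geodesic boundary. The boundary consists of $X$ and of thrice-punctured spheres, each formed by a black triangle and its image. The collar of $X$ of width $T_R$ is embedded, and
$$\Vol(U_R)\leq(\kappa+CR^{-c})\cosh^2T_R\,A(X).$$
We truncate the cusps, so that the thrice-punctured spheres give a pants decomposition of the boundary other than $X$. Topologically, $\wh B$ is $S\times[0,1]$ with copies of $P$ attached by a 1-handle at each foot. These copies come in mirror pairs $P,\iota P$. The manifold $U_R$ is obtained from $\wh B$ by adding a 1-handle for each pair of white faces.

\begin{claim}\label{embed}
$U_R$ embeds in $M$, on either prescribed side of $S$ and with $X$ going to $S$, so that the complement has a marking of size $O(mR^{1/2}\log^3R)$ containing the pants curves.
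\end{claim}

\begin{proof}
Start with a collar $S\times[0,1]$ on the prescribed side, and mark the boundary of its complement by the tiling. All changes take place in the component of the complement that is adjacent to $S\times\{1\}$.

Truncate $P$ at its ideal vertices, so that its boundary faces become hexagons. By item~3 of Lemma~\ref{gadget}, the double of $P$ along $F_+$ is homeomorphic to $F_-\times[0,1]$, by a map that is the identity on the two copies of $F_-$. This product consists of one hexagonal prism for each face of $F_-$, joined by 1-handles. The mirror pairs need $O(m)$ prisms in all. Place these in disjoint small balls and join them using Lemma~\ref{tubes}.

Now split each double along $F_+$, so that it becomes an embedded pair $P\sqcup\iota P$. This adds to the complement a slab $F_+\times[0,1]$, attached along $\partial F_+\times[0,1]$, which we triangulate using the faces of $F_+$. By~\eqref{refine}, the complement has size $O(m\log m)$ when the copies of $\partial P$ are marked by the edges of their hexagons. The tetrahedra in the interior of $P$ do not enter this count.

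Next, add to the marking of $S\times\{1\}$ the outlines of the boxes, joined by arcs of total length $O(m)$ so that the complementary regions are disks. Use Lemma~\ref{tubes} to join each foot to its box. This embeds $\wh B$.

The present marking can be drawn on the conformal boundary with $O(m)$ edges of bounded length in the metric of Claim~\ref{packing}. So it crosses the regions and disks of level $0$ a total of $O(m)$ times. Each region was subdivided by $O(R^{1/2})$ disks. After an isotopy, the marking thus meets the tangency graph of the final packing in $O(mR^{1/2})$ points. By~\eqref{refine} we may pass to the marking given by this graph and by a small circle around each of its vertices.

Finally, apply Lemma~\ref{tubes} to the disks bounded by these circles, paired by $\iota$. This embeds $U_R$. Each pants curve consists of an edge of the tangency graph, its image under $\iota$ and two segments along handles, so it lies in the marking. We have used Lemma~\ref{tubes} three times, and $\log m=O(\log R)$.
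\end{proof}

Fix one allowed value $R_0$ and embed $U_{R_0}$ on one side of $S$. Then carry out the proof of Claim~\ref{embed} for $U_R$ on the other side, inside the fixed manifold $M\setminus U_{R_0}$. Let $V$ be the closure of the complement of $U_R\cup U_{R_0}$, and apply Lemma~\ref{drill} to each of its components. Let $L$ be the union of the resulting links and all the pants curves.

Every homeomorphism between thrice-punctured spheres is isotopic to an isometry. So the three hyperbolic metrics glue to a hyperbolic metric on $M\setminus L$. It is complete, because the two annular cusps at a pants curve have cross-sections of equal circumference, which close up to a torus. Its volume is at most
$$\Vol(U_R)+\Vol(U_{R_0})+O(\rho^2R^{-1/2}\log^3R),$$
which is the required bound by~\eqref{choice}. The surface $S$ is totally geodesic, and its parallel surface of mean curvature $H$ lies in an embedded collar. Pulling the metric back by an ambient isotopy that carries $S$ to this parallel surface completes the proof.
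\end{proof}

\end{document}
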